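\documentclass[12pt,a4paper]{article}
\usepackage{amssymb, amsmath}
\newenvironment{theorem}[1]{\par\medskip\noindent{\bf #1}\em}{\par\medskip}
\DeclareMathOperator{\E}{\sf E}
\DeclareMathOperator{\PP}{\sf P}

\begin{document}

\title{\bf\large\MakeUppercase{A short proof of the sharp zero bias estimate in the Lyapunov theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tyurin and Goldstein that the distance in the mean metric between a standardized distribution and its zero bias transformation is at most half of the third absolute moment. The difference of the two distribution functions is written as one expectation over two independent copies, and the estimate follows on moving the absolute value inside. No approximation, convex analysis or division into cases is needed. The proof also shows that equality holds only for two-point distributions. We then deduce the convergence rates in the metrics $\zeta_r$ $(r=1,2,3)$ and the estimates of characteristic functions on which Tyurin's Berry--Esseen constants rest.
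\end{abstract}

All the convergence rates in Tyurin's paper \cite{T} come from one sharp inequality, its Theorem~3, which Goldstein \cite{G} found independently. We take this inequality as the main theorem of \cite{T}. It is Theorem~1 below, and we prove it at full strength from the definitions.

The bounds $0.5606$ and $0.4785$ for the Berry--Esseen constant \cite[Theorem 7]{T} require, in addition, inequalities of Prawitz and a computer calculation. We derive the estimates of the distance between characteristic functions that enter this calculation. The calculation itself is neither simplified nor repeated here.

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent random variables (r.v.) with zero means, variances $\sigma_j^2>0$ and finite moments $\beta_j:=\E|X_j|^3$. After a change of scale we may assume that $\sigma_1^2+\ldots+\sigma_n^2=1$. Put
$$
S_n:=X_1+\ldots+X_n,\qquad \varepsilon_n:=\beta_1+\ldots+\beta_n,
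$$
and let $N$ be a standard normal r.v. Berry \cite{Berry} and Esseen \cite{E1} proved that
\begin{equation}\label{BE}
\sup_{x\in\mathbb R}\bigl|\PP(S_n\leqslant x)-\PP(N\leqslant x)\bigr|\leqslant C\varepsilon_n
\end{equation}
with an absolute constant $C$. Esseen \cite{E2} showed that $C$ cannot be less than $0.4097\ldots$ Tyurin \cite{T} obtained (\ref{BE}) with $C=0.5606$, and with $C=0.4785$ for identically distributed (i.i.d.) summands. Shevtsova \cite{Sh} lowered these values to $0.5583$ and $0.4690$. According to a recent preprint of He and Cheng \cite{HC}, Esseen's value is admissible in the i.i.d. case for all $n$ above a universal threshold.

The main tool of \cite{T} is the zero bias transformation $W\mapsto W^*$ of Goldstein and Reinert \cite{GR}. For a standardized r.v. $W$, the triangle inequality bounds the distance in the mean metric between $W$ and $W^*$ by $\frac32\E|W|^3$ (see \cite{GR,G07}). The difficulty is to replace $\frac32$ by the sharp constant $\frac12$.

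The proofs in \cite{T} and \cite{G} both have three stages. A continuity argument reduces the problem to finitely supported distributions. A convexity argument going back to Hoeffding \cite{H55} reduces it to distributions on at most three points. These are then examined explicitly, through five configurations of the distribution functions in \cite{T} and through a coupling of two-point components in \cite{G}. Tyurin later devoted a four-page note \cite{T12} to a more concise proof. Only its abstract was available to us, so we cannot compare that argument with ours or exclude an overlap.

We replace all three stages by one identity (Lemma~1) and the reflection of a segment about its midpoint. The identity is an instance of the classical way of writing a covariance through two independent copies, used by Chebyshev and by Hoeffding \cite{H40}. The closest idea known to us is the construction of $W^*$ as a uniform point between two suitably weighted copies of $W$ \cite[Lemma 2.1]{GR}. The passage from Theorem~1 to sums follows \cite{GR} and \cite{T}, and we claim no novelty for it.

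\section{Main notions and results}

Let $W$ be a centered r.v. with variance $\sigma^2\in(0,\infty)$. The $W$-zero biased distribution \cite{GR} is the law of a r.v. $W^*$ such that
\begin{equation}\label{zb}
\E Wf(W)=\sigma^2\E f'(W^*)
\end{equation}
for all $f$ with a bounded continuous derivative. Equivalently, by Fubini's theorem, it is the law with the density
\begin{equation}\label{dens}
p(t)=\sigma^{-2}\E W{\bf 1}\{W>t\}=-\sigma^{-2}\E W{\bf 1}\{W\leqslant t\}.
\end{equation}

For $r\in\mathbb N$ let $\mathcal F_r$ consist of the bounded real functions $f$ such that $f^{(r-1)}$ exists and is Lipschitz with constant $1$. Zolotarev's metrics are
$$
\zeta_r(X,Y):=\sup_{f\in\mathcal F_r}|\E f(X)-\E f(Y)|.
$$
The first of them is the mean metric (see \cite{Z}):
$$
\zeta_1(X,Y)=\int_{-\infty}^\infty\bigl|\PP(X\leqslant t)-\PP(Y\leqslant t)\bigr|\,dt.
$$

\begin{theorem}{Theorem 1.}
Let $W$ be a centered r.v. with variance $\sigma^2>0$ and $\E|W|^3<\infty$. Then
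\begin{equation}\label{main}
\zeta_1(W,W^*)\leqslant\frac{\E|W|^3}{2\sigma^2}.
\end{equation}
Equality holds if and only if $W$ has a two-point distribution.
\end{theorem}

Theorem 3 of \cite{T} is the case $\sigma=1$, without the ``only if'' part. The next two statements are Corollary~1 and Theorem~4 of \cite{T}.

\begin{theorem}{Corollary 1.}
We have $\zeta_1(S_n,S_n^*)\leqslant\varepsilon_n/2$.
\end{theorem}

\begin{theorem}{Theorem 2.}
Put $c_1:=2$, $c_2:=\sqrt{2\pi}/4$, $c_3:=1/3$. Then
$$
\zeta_r(S_n,N)\leqslant c_r\,\zeta_1(S_n,S_n^*)\leqslant\frac{c_r}{2}\,\varepsilon_n,\qquad r=1,2,3.
$$
For every $\delta>0$ there is an i.i.d. sequence whose normalized sums satisfy $\zeta_3(S_n,N)\geqslant(\frac16-\delta)\varepsilon_n$ for all $n$.
\end{theorem}

We turn to characteristic functions. Write
$$
f_j(t):=\E e^{itX_j},\qquad \varphi(t):=e^{-t^2/2},\qquad \delta_n(t):=\bigl|\E e^{itS_n}-\varphi(t)\bigr|.
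$$
Let $a\approx0.099162$ be the maximum of $(\cos x-1+x^2/2)/x^3$ over $x>0$, attained at $M\approx3.995896$. Set $\psi(u):=u^2/2-2au^3$ and $b(t,\gamma):=-t^2B(\gamma|t|)$, where
$$
B(x):=\begin{cases}1-2ax,&0\leqslant x<M;\\ 2(1-\cos x)/x^2,&M\leqslant x\leqslant2\pi;\\ 0,&x>2\pi.\end{cases}
$$

\begin{theorem}{Theorem 3.}
For all real $t$ the inequality
\begin{equation}\label{cf}
\delta_n(t)\leqslant\varepsilon_n\varphi(t)\int_0^{|t|}\frac{s^2}{2}\,e^{s^2/2}R(s)\,ds
\end{equation}
holds with $R$ equal to either of the functions
$$
R_1(s):=1,\qquad R_2(s):=\exp\Bigl(-\frac{s^2}{2}+2a\varepsilon_ns^3+\psi\bigl(\min\{s\varepsilon_n^{1/3},\tfrac1{6a}\}\bigr)\Bigr).
$$
For i.i.d. summands and $1\leqslant m\leqslant n$ one may also take
$$
R_3(s):=\Bigl(1+\frac{b(s,\varepsilon_n+n^{-1/2})}{n}\Bigr)^{\frac{n-1}{2}},\qquad
R_4(s):=\exp\Bigl(\frac{m-1}{2m}\,b(s,\varepsilon_n+m^{-1/2})\Bigr).
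$$
\end{theorem}

The four right-hand sides of (\ref{cf}) are exactly the functions $\widehat\delta_1,\ldots,\widehat\delta_4$ of \cite[Theorems 5, 6]{T}. The other analytic ingredients of the bounds $0.5606$ and $0.4785$ are due to Prawitz: estimates of $|\E e^{itS_n}|$ \cite{P2}, a smoothing inequality \cite{P1} and an estimate for small $\varepsilon_n$ \cite{P3}. Hence the calculation reported in \cite{T} applies without change.

\section{Proofs}

Let $W$ be as in Theorem 1, and let $X$ and $Y$ be independent copies of $W$. Denote by $F$ and $F^*$ the distribution functions of $W$ and $W^*$.

\begin{theorem}{Lemma 1.}
For every real $t$,
\begin{equation}\label{id}
\sigma^2\bigl(F(t)-F^*(t)\bigr)=\E\bigl[(X-Y)(X+Y-t)\,{\bf 1}\{Y\leqslant t<X\}\bigr].
\end{equation}
\end{theorem}

{\bf Proof.} Put $Q(w):=w(w-t)$, so that $\E Q(W)=\sigma^2$. Integrating (\ref{dens}) over $(-\infty,t]$, we get
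$$
\E Q(W){\bf 1}\{W\leqslant t\}=\sigma^2F^*(t),\quad\text{hence}\quad
\E Q(W){\bf 1}\{W>t\}=\sigma^2\bigl(1-F^*(t)\bigr).
$$
Now $(X-Y)(X+Y-t)=Q(X)-Q(Y)$. By independence, the right-hand side of (\ref{id}) equals
$$
\sigma^2\bigl(1-F^*(t)\bigr)F(t)-\sigma^2F^*(t)\bigl(1-F(t)\bigr)=\sigma^2\bigl(F(t)-F^*(t)\bigr).\enskip\square
$$

{\bf Proof of Theorem 1.} For $y<x$ the reflection $u=x+y-t$ maps the segment $[y,x]$ onto itself. Therefore
$$
\int_y^x|x+y-t|\,dt=\int_y^x|u|\,du=\frac{x|x|-y|y|}{2}.
$$
Move the absolute value inside the expectation in (\ref{id}) and integrate over $t$:
\begin{align}
\sigma^2\zeta_1(W,W^*)&\leqslant\frac12\E\bigl[(X-Y)(X|X|-Y|Y|)\,{\bf 1}\{Y<X\}\bigr]\label{step}\\
&=\frac14\E\bigl[(X-Y)(X|X|-Y|Y|)\bigr]=\frac12\E|W|^3.\notag
\end{align}
The first equality holds by the symmetry between $X$ and $Y$. In the second, the mixed terms vanish because $\E X=\E Y=0$. This proves (\ref{main}).

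If $W$ takes two values, the pair $(X,Y)$ takes a single value on the event $\{Y<X\}$. Then there is no cancellation in (\ref{id}), and (\ref{step}) is an equality.

Otherwise the support of $W$ contains points $y<z<x$ with $y<0<x$. Replacing $W$ by $-W$ if necessary, we may assume that $z\geqslant0$. Let $t$ belong to the nonempty interval $(\max\{z,x+y\},x)$. The r.v. under the expectation in (\ref{id}) is positive when $(X,Y)$ is near $(x,z)$ and negative when $(X,Y)$ is near $(x,y)$. Both events have positive probability, so (\ref{step}) is strict. $\square$

\medskip
{\bf Proof of Corollary 1.} Put $T_j:=S_n-X_j$ and take $X_j^*$ independent of $T_j$. Let $g$ be bounded and continuous, with a primitive $G$. Applying (\ref{zb}) to $S_n$, and then to each $X_j$ conditionally on $T_j$, we obtain
$$
\E g(S_n^*)=\sum_{j=1}^n\E X_jG(T_j+X_j)=\sum_{j=1}^n\sigma_j^2\E g(T_j+X_j^*).
$$
Consequently,
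\begin{equation}\label{sum}
\E g(S_n)-\E g(S_n^*)=\sum_{j=1}^n\sigma_j^2\E\bigl[g(T_j+X_j)-g(T_j+X_j^*)\bigr].
\end{equation}
For $g\in\mathcal F_1$, conditioning on $T_j$ and Theorem 1 bound the modulus of the $j$th term by $\sigma_j^2\zeta_1(X_j,X_j^*)\leqslant\beta_j/2$. $\square$

\medskip
{\bf Proof of Theorem 2.} We use the standard bounds for Stein's equation (see \cite{R}): if $f\in\mathcal F_r$, $r=1,2,3$, then the equation
$$
h'(w)-wh(w)=f(w)-\E f(N)
$$
has a solution $h$ whose derivative is bounded and Lipschitz with constant $c_r$. By (\ref{zb}),
$$
|\E f(S_n)-\E f(N)|=|\E h'(S_n)-\E h'(S_n^*)|\leqslant c_r\,\zeta_1(S_n,S_n^*).
$$
Together with Corollary 1 this gives the upper estimates.

For $s>0$ the function $x\mapsto s^{-3}\sin sx$ is odd and belongs to $\mathcal F_3$. Since $\E S_n=0$, dominated convergence yields
$$
\zeta_3(S_n,N)\geqslant\lim_{s\to0+}s^{-3}\bigl|\E(\sin sS_n-sS_n)\bigr|=\frac16\bigl|\E S_n^3\bigr|.
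$$
Let each $\sqrt n\,X_j$ take the values $-\sqrt{q/p}$ and $\sqrt{p/q}$ with probabilities $p$ and $q=1-p$. Then $\E S_n^3/\varepsilon_n=(p^2-q^2)/(p^2+q^2)$. This ratio does not depend on $n$ and tends to $1$ as $p\to1$. $\square$

\medskip
{\bf Proof of Theorem 3.} As $\delta_n$ is even, we consider only $s,t\geqslant0$. Put $f(s):=\E e^{isS_n}$ and $f_j^*(s):=\E e^{isX_j^*}$. By (\ref{zb}), $f'(s)=-s\E e^{isS_n^*}$. Hence (\ref{sum}) with $g(x)=e^{isx}$ gives
\begin{equation}\label{ode}
\bigl(e^{s^2/2}f(s)\bigr)'=se^{s^2/2}\sum_{j=1}^n\sigma_j^2\bigl(f_j(s)-f_j^*(s)\bigr)\prod_{k\ne j}f_k(s).
\end{equation}
Integration by parts and Theorem 1 show that
$$
\sigma_j^2|f_j(s)-f_j^*(s)|\leqslant s\,\sigma_j^2\zeta_1(X_j,X_j^*)\leqslant s\beta_j/2.
$$
Integrating (\ref{ode}) over $[0,t]$, we obtain (\ref{cf}) for any continuous $R$ such that $\prod_{k\ne j}|f_k(s)|\leqslant R(s)$ for all $j$. The function $R_1$ clearly has this property.

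For $R_2$, let $X_k'$ be an independent copy of $X_k$ and put $D:=X_k-X_k'$. Then
$$
\E|D|^3\leqslant\E D^2(|X_k|+|X_k'|)=2\beta_k+2\sigma_k^2\E|X_k|\leqslant4\beta_k.
$$
By the definition of $a$,
$$
|f_k(s)|^2=\E\cos sD\leqslant1-\sigma_k^2s^2+4a\beta_ks^3\leqslant\exp(-\sigma_k^2s^2+4a\beta_ks^3).
$$
Multiplying these inequalities and using $\beta_j\geqslant\sigma_j^3$, we get
$$
\prod_{k\ne j}|f_k(s)|\leqslant\exp\bigl(-s^2/2+2a\varepsilon_ns^3+\psi(\sigma_js)\bigr).
$$
This is at most $R_2(s)$, because $\sigma_j\leqslant\varepsilon_n^{1/3}$, while $\psi$ increases on $[0,\frac1{6a}]$ and decreases afterwards.

For $R_3$ we use Prawitz's inequality \cite{P2}: if $W$ has zero mean, unit variance and $\E|W|^3=\beta$, then $|\E e^{iuW}|^2\leqslant1+b(u,\beta+1)$ for all real $u$. In the i.i.d. case take $W=\sqrt n\,X_k$ and $u=s/\sqrt n$. Then $\beta=\sqrt n\,\varepsilon_n$, and
$$
|f_k(s)|^2\leqslant1+\frac1n\,b(s,\varepsilon_n+n^{-1/2}),
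$$
as required. Finally, $B$ is nonnegative and nonincreasing, since it is continuous and equals $\bigl(\frac{\sin(x/2)}{x/2}\bigr)^2$ on $[M,2\pi]$. Thus $b(s,\gamma)$ is nonpositive and nondecreasing in $\gamma$, and the inequality $1+x\leqslant e^x$ gives $R_3\leqslant R_4$. $\square$

\end{document}
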